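\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nb}{\mathbb N}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\mM}{\mathcal M}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mT}{\mathcal T}
\newcommand{\mY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

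\title[]{The Homotopy Zariski Topology of a Dagger Affinoid Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we classify all homotopy epimorphisms out of a dagger affinoid algebra, with no hypothesis on the target. They correspond to certain filters of closed subsets of $X\times\Nb$, where $X$ is a neighbourhood of the Berkovich spectrum and $\Nb$ records orders of magnitude. The base can be $\Rb$, $\Cb$, any complete non-Archimedean field, or a finite-dimensional quasi-excellent adic ring such as $\Zb_p$. We describe covers and base change in the same terms. For a single point, the homotopy epimorphisms correspond to the closed shift-invariant subsets of $\beta\Nb\setminus\Nb$.
\end{abstract}
\maketitle
\tablecontents

\section{Introduction}

When analytic geometry is treated as algebraic geometry relative to Ind-Banach modules, open immersions are defined by a homological condition. They correspond to the homotopy epimorphisms, that is, to the morphisms $A\to B$ with $B\widehat\otimes^{\mathbb L}_AB\cong B$. Bambozzi and Ben-Bassat \cite[Section 5]{BB} proved that a morphism between dagger affinoid algebras over a non-trivially valued field is a homotopy epimorphism exactly when it is the localization at a dagger affinoid subdomain. There are similar characterizations for affinoid algebras \cite{BeKr}, Stein algebras \cite{BBK}, \cite{AP} and commutative $C^*$-algebras \cite{BaMi}.

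In each of these theorems the target is assumed to belong to the same class as the source, and this assumption hides most of the topology. Algebras defined by growth conditions, such as the tempered power series of Bambozzi, Chiarellotto and Vanni \cite{BCV}, also give homotopy epimorphisms. Further examples can be found in \cite{BaKr} and \cite{BeMu}. The lattice of all homotopy epimorphisms defines the derived analytic spectrum of \cite{BCV}, and it is the bornological counterpart of the locale of Clausen and Scholze \cite[Lecture V]{CS}. We know of no description of this lattice in the literature, even when $A$ is the base field.

Here we compute it for every dagger affinoid algebra $A$. The target may be any algebra in the unbounded derived category. Let $X$ be a compact neighbourhood of the Berkovich spectrum $\mM(A)$, and think of $(x,j)\in X\times\Nb$ as the point $x$ observed with precision $r_j=\theta^{2^j}$, for a fixed $\theta\in(0,1)$. An \emph{asymptotic domain} is a filter of closed subsets of $X\times\Nb$ which is concentrated near $\mM(A)\times\{\infty\}$, is invariant under shifting $j$, and allows its members to be shrunk by $r_j$ (Definition \ref{defn:domain}). The main results are Theorems \ref{thm:DomToEpi} and \ref{thm:EpiToDom}. They give an isomorphism of ordered sets
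\[
\{\text{homotopy epimorphisms }A\to B\}\ \cong\ \{\text{asymptotic domains of }A\}.
\]
This holds over the Archimedean and non-Archimedean fields of \cite{BB}. It also holds, for ultrametric modules, over trivially valued fields, $\Zb_p$, $\Zb[[u]]$, and $\Zb$ with the trivial norm. The theorem of \cite{BB} describes the part of this correspondence in which $B$ is dagger affinoid (Proposition \ref{prop:classical}).

The proof rests on a tensor nilpotence theorem, with a uniform exponent, for complexes of infinite rank (Theorem \ref{thm:nil}). Several of the ideas used are borrowed. Classifying localizations through nilpotence is the strategy of Hopkins and Neeman \cite{Ne}. Encoding a localization by the maps of compact objects that it kills is due to Krause \cite{Kr}; see also \cite{BKS}. Describing a spectrum by B\'ezout equations with polynomial bounds goes back to Waelbroeck \cite{Wa}, and our Archimedean argument follows him and H\"ormander \cite{Ho}. The combination of Gabber's uniformization with descendability is taken from Aoki \cite{Ao}.

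The classification is false over arbitrary Banach rings, and we leave it open over $\Zb$ with its Archimedean norm. Both points are discussed in Section \ref{sec:ex}.

\begin{notation} The following conventions are used throughout.
\begin{itemize}
\item Complexes are graded cohomologically, and $\partial$ is the differential of a $\Hom$ complex.
\item $\Hc(x)$ is the completed residue field of a point $x$. A \emph{field at $x$} is a complete valued extension of $\Hc(x)$. Any set of fields at $x$ embeds in a common one.
\item For polyradii, $\sigma'<\sigma$ means strict inequality in each entry.
\item $u\lesssim v$ means $u\le cv$, with $c$ independent of the points and of the index $j$ under discussion.
\item Banach modules are taken in a fixed universe. Filters may be improper.
\end{itemize}
\end{notation}

\section{Background Material}

\subsection{Dagger affinoid algebras}

The base ring $R$ and the number $\theta\in(0,1)$ are of one of three kinds.
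\begin{enumerate}[(A)]
\item $R$ is $\Rb$ or $\Cb$ with the usual absolute value, and $\theta=1/2$.
\item $R$ is a complete non-trivially valued non-Archimedean field, and $\theta\in|R^\times|$.
\item $R$ is a quasi-excellent Noetherian ring of finite Krull dimension, complete with respect to an ideal $\mathfrak a$ (possibly zero), and $\|a\|=\inf\{\theta^i: a\in\mathfrak a^i\}$.
\end{enumerate}
In cases (B) and (C) all Banach modules are ultrametric.

Let $W_\sigma$ be the completion of $R[T_1,\dots,T_n]$ for the norm $\sum\|a_\alpha\|\sigma^\alpha$ in case (A), and for $\max\|a_\alpha\|\sigma^\alpha$ otherwise. Fix polyradii $\rho<\sigma_0$ and a finite tuple $t=(t_i)$ in $W_{\sigma_0}$. Every polyradius denoted by $\sigma$, including $\sigma_0$, has entries in $\theta^{\Qb}$ and satisfies $\rho<\sigma\le\sigma_0$. A \emph{dagger affinoid algebra} is an Ind-Banach algebra
\[
A=\colim_\sigma A_\sigma,\qquad A_\sigma=W_\sigma/\overline{(t)}.
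\]
In cases (A) and (B) these are the algebras of \cite{BB}. Put $X_\sigma=\mM(A_\sigma)$ and $X=X_{\sigma_0}$. The $X_\sigma$ form a basis of compact neighbourhoods of $\mM(A)$ in $X$. We use the auxiliary algebra $S\to A$ given by
\[
S=\colim_\sigma W_\sigma\ \text{ in case (A)},\quad S=W_{\sigma_0}\ \text{ in case (B)},\quad S=A_{\sigma_0}\ \text{ in case (C)}.
\]

\begin{rem}\label{rem:Tate}
In case (C), let $E\langle q^{\pm1}\rangle$ denote the completion of $E[q^{\pm1}]$ for the Gauss norm with $|q|=\theta$. The unit ball of $R\langle q^{\pm1}\rangle$ is the $q$-adic completion of $R[q,\mathfrak aq^{-1}]$, and $A_\sigma\langle q^{\pm1}\rangle$ is finite over a Tate algebra over $R\langle q^{\pm1}\rangle$. Hence $A_\sigma\langle q^{\pm1}\rangle$ is a Tate ring with a Noetherian ring of definition of finite dimension. This ring of definition is quasi-excellent, by Gabber's theorem on adic completions \cite{KS}.
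\end{rem}

\subsection{Derived categories}

Let $D(A)$ be the unbounded derived $\infty$-category of Ind-Banach $A$-modules, and write $\otimes$ for its derived tensor product; see \cite{BKK}. Complete bornological modules give the same monoidal category \cite{BaKr}.

A \emph{free module} is the tensor product of $A$ with a weighted $\ell^1$-sum of copies of $R$ in case (A), or with a weighted $c_0$-sum otherwise. The rank is arbitrary. A \emph{free complex} is a bounded complex of free modules. Free modules are compact projective generators, and are stable under tensor products. Thus free complexes are compact, morphisms between them are chain maps up to homotopy, and every object of $D(A)$ is a filtered colimit of free complexes. The same holds over $S$.

Any finite collection of free complexes, chain maps and homotopies is defined over some $A_\sigma$. It can therefore be evaluated in a field $K$ at a point of $X_\sigma$. We write $C_K$ for the resulting complex of Banach spaces.

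A \emph{homotopy epimorphism} is a commutative algebra $B$ in $D(A)$ whose multiplication $B\otimes B\to B$ is an isomorphism. Equivalently, it is a morphism $A\to B$ in $D(A)$ whose fibre $I$ satisfies $I\otimes B=0$. The algebra structure is then unique \cite[Section 4.8.2]{Lu}. We write $B\le B'$ if there is a morphism of $A$-algebras $B\to B'$. This happens exactly when $I\otimes B'=0$, and it is a partial order on isomorphism classes.

\begin{lem}\label{lem:lift}
Every homotopy epimorphism $A\to B$ is the base change of a homotopy epimorphism $S\to\widetilde B$.
\end{lem}
\begin{pf}
In cases (B) and (C), $A_{\sigma_0}\to A_\sigma$ is a homotopy epimorphism. In case (B) this is \cite[Theorem 5.16]{BeKr}. In case (C) it can be checked after tensoring with the free $R$-module $R\langle q^{\pm1}\rangle$. The map then becomes a Weierstrass localization of a strongly Noetherian Tate ring, which is a homotopy epimorphism by \cite[Section 4]{BaKr}. Passing to the colimit, we see that $A_{\sigma_0}\to A$ is a homotopy epimorphism. So is $A_{\sigma_0}\to B$, and its base change to $A$ is $B$. This settles case (C).

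It remains to lift $B$ along $S\to A_1$, where $A_1=A$ in case (A) and $A_1=A_{\sigma_0}$ in case (B). The object $A_1$ is perfect in $D(S)$. In case (B) this holds because $S$ is regular and maps of finite modules are strict. Over $\Cb$, the sheaf $\Oc/(t)$ has a finite free resolution near the closed polydisc \cite[Chapter VI]{GR}, and its sections over open polydiscs are strictly exact by Theorem B and the open mapping theorem. Over $\Rb$, use that $A$ is a summand of its complexification.

Let $I$ be the fibre of $A_1\to B$. The algebra $A^e=A_1\otimes_SA_1$ has finitely many non-zero cohomology objects, and they are modules over $H^0(A^e)=A_1$. Since $(I\otimes_SB)\otimes_{A^e}A_1=I\otimes_{A_1}B=0$, it follows that $I\otimes_SB=0$.

Consider the full subcategory of those $G\in D(S)$ with $I\otimes_SG=0$, that is, those for which $A_1\otimes_SG$ is a $B$-module. It is stable under colimits and under tensoring with any object. As $A_1$ is dualizable, it is also stable under limits and under internal $\Hom$ from any object. It is therefore reflective, and the reflection is $\widetilde B\otimes_S-$ for a homotopy epimorphism $S\to\widetilde B$. The subcategory contains $\widetilde B$, so $B\le\widetilde B\otimes_SA_1$. It contains $B$, which gives the opposite inequality.
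\end{pf}

\subsection{Test triangles}

\begin{defn}
A \emph{test triangle} is an exact triangle of free complexes
\[
\tau=(C\xrightarrow{\ f\ }A\xrightarrow{\ m\ }M).
\]
A test triangle, or a morphism of free complexes, is \emph{extended} if it is the base change of one over $S$. An algebra $B$ \emph{kills} $\tau$ if $C\to A\to B$ is zero, or equivalently if $A\to B$ factors through $m$.
\end{defn}

The constituents of $\tau'$ are denoted by $C',f',m',M'$, and so on. Write $\tau\le\tau'$ if $m'f=0$. This says that $f$ factors through $f'$, and also that $m'$ factors through $m$. The \emph{product} $\tau\tau'$ is the triangle with first map $f\otimes f'$. The \emph{join} $\tau*\tau'$ is the triangle with second map $m\otimes m'$. Powers are written $\tau^N$ and $\tau^{*N}$.

Both operations are monotone and preserve extended triangles, and $\tau\tau'\le\tau\le\tau*\tau'$. The triangles killed by an algebra are closed downwards and under joins. The next lemma adapts the method of \cite{Kr} and \cite{BKS} to compact objects which need not be dualizable.

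\begin{lem}\label{lem:formal} Let $B$ and $B'$ be homotopy epimorphisms.
\begin{enumerate}
\item We have $(\tau_1\tau_1')*(\tau_2\tau_2')\le(\tau_1*\tau_2)(\tau_1'*\tau_2')$. Hence $\tau_1^N*\tau_2^N\le(\tau_1*\tau_2)^N$ and $(\tau^L)^{*N}\le(\tau^{*N})^L$.
\item If $B$ kills $\tau$ and $L\ge1$, then $\tau\le\tau'^L$ for some extended $\tau'$ killed by $B$.
\item If $B'$ kills every triangle killed by $B$, then $B\le B'$.
\item Let $\mT$ be a non-empty set of test triangles, closed downwards and under joins. Suppose that each $\tau\in\mT$ satisfies $\tau\le\tau'^2$ for some $\tau'\in\mT$. Then $\mT$ is the set of triangles killed by a homotopy epimorphism.
\end{enumerate}
\end{lem}
\begin{pf}
(1) The first term of $\tau_1*\tau_2$ is the colimit of the diagram $F=(C_1\leftarrow C_1\otimes C_2\to C_2)$ of objects over $A$. Let $F'$ be the diagram for $\tau_1'*\tau_2'$. The diagram for the left hand side is the termwise tensor product $F\otimes F'$. The natural map $\colim(F\otimes F')\to\colim F\otimes\colim F'$ gives the first inequality, and the others follow by induction.

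(2) By Lemma \ref{lem:lift}, the fibre $I$ of $A\to B$ is a filtered colimit of extended maps $f_\alpha:C_\alpha\to A$. The map $f$ factors through $I\cong I^{\otimes L}=\colim C_\alpha^{\otimes L}$, and $C$ is compact.

(3) The isomorphism $I\otimes I\otimes B'\to I\otimes B'$ is the filtered colimit of the zero maps $f_\alpha\otimes I\otimes B'$. So every map from a compact object to $I\otimes B'$ vanishes, and $I\otimes B'=0$.

(4) Given $\tau=\tau_0\in\mT$, choose inductively $\tau_i'\in\mT$ with $\tau_i\le\tau_i'^2$, and put $\tau_{i+1}=\tau_i'*\tau_i'$. We have morphisms of triangles $\tau_i\to\tau_i'\to\tau_{i+1}$. The first is defined by
\[
C_i\longrightarrow C_i'\otimes C_i'\xrightarrow{1\otimes f_i'}C_i',
\]
and the second by $m_i'\otimes1:M_i'\to M_i'\otimes M_i'$. The map $C_i\otimes M_i\to C_{i+1}\otimes M_{i+1}$ factors through $1\otimes m_i'f_i'\otimes1=0$. Hence $\colim C_i\otimes\colim M_i=0$, and $B_\tau=\colim M_i$ is a homotopy epimorphism which kills $\tau$.

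Let $B$ be the filtered colimit of the finite tensor products of the $B_\tau$. It is a homotopy epimorphism which kills $\mT$. By compactness, any triangle killed by $B$ lies below a finite join of members of $\mT$, and so belongs to $\mT$.
\end{pf}

\section{Asymptotic domains}

\subsection{Proximity of points}

In case (A), let $\delta(x,y)$ be the least value of $\max_i|x_i-y_i|$ over representatives of $x,y\in X$ in $\Cb^n$. In the other cases we measure how far $x$ and $y$ are congruent. For an ultrametric seminormed ring or module $E$, form the graded Rees construction
\[
E^\sharp=\bigoplus_{i\in\Zb}\{e\in E:\|e\|\le\theta^{-i}\}\,q^i\ \subset\ E[q^{\pm1}].
\]
Write $W^\sharp=W_{\sigma_0}^\sharp$. With the convention $\sup\emptyset=0$, define
\[
P_{x,y}=\Hc(x)^\sharp\otimes_{W^\sharp}\Hc(y)^\sharp,\qquad
\delta(x,y)=\sup\{\theta^l:\ l\ge0,\ q^l\in q^{l+1}P_{x,y}\}.
\]
Tensor products of Rees constructions are the ordinary algebraic ones.

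\begin{rem}
In case (B) one may replace the Rees rings by unit balls, and $q$ by a scalar of absolute value $\theta$. For $R$-rational points, $\delta$ is then comparable to $\max|x_i-y_i|$. In general it is sensitive to ramification. Take $x=\zeta$ and $y=\zeta+p^2$ in the unit disc over $\Qb_p$, where $\zeta$ is a primitive $p^s$-th root of unity. The relevant ring is $\Zb_p[\zeta]/\Phi_{p^s}(\zeta-p^2)$, and $\delta(x,y)\le p^{-s}$. In case (C), points of different characteristics can be close. We will not need a triangle inequality.
\end{rem}

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item In cases (B) and (C), $\delta(x,y)$ does not change if $\Hc(x)$ and $\Hc(y)$ are replaced by fields at $x$ and $y$.
\item $\delta$ has a positive lower bound on the product of two disjoint compact subsets of $X$.
\end{enumerate}
\end{lem}
\begin{pf}
(1) Of any two homogeneous elements of $\Hc(x)^\sharp$, one divides the other. So graded torsion-free modules over this ring are flat. If $K$ is a field at $x$, then $K^\sharp/\Hc(x)^\sharp$ is such a module, since it embeds in $(K/\Hc(x))[q^{\pm1}]$. Hence $\Hc(x)^\sharp\to K^\sharp$ stays injective after tensoring with $P_{x,y}/q^{l+1}$. The same argument then applies to $y$.

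(2) Case (A) is clear. In the other cases let $x\ne y$. After exchanging the points and taking a power of a function that separates them, we find $g\in W_{\sigma_0}$ and $i\in\Zb$ with
\[
|g(x)|<\theta^{i+1}<\theta^i<|g(y)|.
\]
Choose $s$ with $gq^s\in W^\sharp$. This element divides $q^{s+i}$ in $\Hc(y)^\sharp$, and it is divisible by $q^{s+i+1}$ in $\Hc(x)^\sharp$. So $\delta(x,y)\ge\theta^{s+i}$. The same bound holds near $(x,y)$, and we conclude by compactness.
\end{pf}

Put $r_j=\theta^{2^j}$, so that $r_{j+1}=r_j^2$. The slices of $Z\subset X\times\Nb$ are denoted by $Z_j$, and $Z_{j}=\emptyset$ for $j<0$. A \emph{tail} is a set $X_\sigma\times[j_0,\infty)$. A subset of $X\times\Nb$ is \emph{negligible} if it is disjoint from some tail.

\begin{defn}\label{defn:domain}
An \emph{asymptotic domain} of $A$ is a filter $\mF$ of closed subsets of $X\times\Nb$ such that:
\begin{enumerate}[(D1)]
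\item every tail belongs to $\mF$;
\item if $Z\in\mF$, then the shifts $(Z_{j+1})_j$ and $(Z_{j-1})_j$ belong to $\mF$;
\item for each $Z\in\mF$ there is $Z'\in\mF$ such that $\delta(x,y)\ge r_j$ for all $j$, all $x\in X\setminus Z_j$ and all $y\in Z'_j$.
\end{enumerate}
\end{defn}

A compact set $V\subset\mM(A)$ gives an example. Let $\mF_V$ be generated by the sets $U\times[j_0,\infty)$, where $U$ is a closed neighbourhood of $V$ in $X$. It is an asymptotic domain by Lemma \ref{lem:delta}(2). Smaller sets give larger filters.

\subsection{Small morphisms}

\begin{defn}
Let $\phi:C\to M$ be a morphism of free complexes, let $\Sigma\subset X\times\Nb$ and let $a,b>0$. We call $\phi$ \emph{$(a,b)$-small on $\Sigma$} if, for all $(x,j)\in\Sigma$ in some tail, there are a field $K$ at $x$ and $h\in\Hom^{-1}(C_K,M_K)$ with
\begin{equation}\label{eq:small}
\|h\|\lesssim r_j^{-a},\qquad\|\phi-\partial h\|\lesssim r_j^{\,b}.
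\end{equation}
``Small off $\Sigma$'' means small on the complement of $\Sigma$.
\end{defn}

This depends only on the homotopy class of $\phi$. It is preserved by composing or tensoring with any morphism, and by finite unions of the sets $\Sigma$. If $e,e'$ are cycles of degree zero with $e-e'=\partial g$, then
\begin{equation}\label{eq:tele}
e^{\otimes N}-e'^{\otimes N}=\partial\sum_{i=0}^{N-1}e^{\otimes i}\otimes g\otimes e'^{\otimes(N-1-i)}.
\end{equation}
Taking $e=\phi$ and $g=h$ shows that $\phi^{\otimes N}$ is $(a,Nb)$-small wherever $\phi$ is $(a,b)$-small.

For a test triangle we can compute with $M$ equal to the cone of $f$, or with $C$ equal to the shifted cone of $m$. We find that $m$ is $(a,b)$-small exactly when there are vectors $v\in C^0_K$ with
\begin{equation}\label{eq:v}
\|v\|\lesssim r_j^{-a},\qquad|1-fv|\lesssim r_j^{\,b},\qquad\|dv\|\lesssim r_j^{\,b}.
\end{equation}
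Likewise $f$ is $(a,b)$-small exactly when there are functionals $\lambda$ on $M^0_K$ with
\begin{equation}\label{eq:lambda}
\|\lambda\|\lesssim r_j^{-a},\qquad|1-\lambda m|\lesssim r_j^{\,b},\qquad\|\lambda d\|\lesssim r_j^{\,b}.
\end{equation}

\begin{lem}\label{lem:mult}
Let $b>(L-1)a$. If $m_1,\dots,m_L$ are $(a,b)$-small on $\Sigma$, then the second map of $\tau_1\cdots\tau_L$ is $(La,b-(L-1)a)$-small on $\Sigma$. The same holds for $f_1,\dots,f_L$ and the first map of $\tau_1*\dots*\tau_L$.
\end{lem}
\begin{pf}
Use $v_1\otimes\dots\otimes v_L$ in \eqref{eq:v}, and $\lambda_1\otimes\dots\otimes\lambda_L$ in \eqref{eq:lambda}.
\end{pf}

The next two lemmas say that at each point of $X\times\Nb$ one of $f$ and $m$ is small, and essentially only one.

\begin{lem}\label{lem:dich}
For every test triangle and all $a,b>0$ there is a closed set $Z\subset X\times\Nb$ such that $m$ is $(a,b)$-small off $Z$ and $f$ is $(b,a)$-small on $Z$.
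\end{lem}
\begin{pf}
Let the triangle be defined over $A_\sigma$. Consider the pairs $(x,j)\in X_\sigma\times\Nb$ for which some $h\in M^{-1}_{\Hc(x)}$ has $\|h\|<r_j^{-a}$ and $\|m-dh\|<r_j^b$. By density we may take $h=h_0/g$, with $h_0$ defined over $A_\sigma$ and $g\in A_\sigma$ non-zero at $x$. The norm of an element of a free $A_\sigma$-module is a continuous function of $x$. Hence these pairs form an open subset of $X_\sigma\times\Nb$. Let $Z$ be its complement there.

For $(x,j)\in Z$ consider the seminorm
\[
\|w\|'=\inf_h\max\bigl(r_j^a\|h\|,\ r_j^{-b}\|w-dh\|\bigr)
\]
on $M^0_{\Hc(x)}$, a version of Peetre's $K$-functional. We have $\|m\|'\ge1$. The Hahn--Banach theorem gives $\lambda$ with $\lambda m=1$ and $|\lambda w|\le\|w\|'$. In the ultrametric cases we use Ingleton's version, with values in a spherically complete field at $x$. Then $\|\lambda\|\le r_j^{-b}$ and $\|\lambda d\|\le r_j^a$.
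\end{pf}

\begin{lem}\label{lem:sep}
Suppose that $m$ is $(a,b)$-small on $\Sigma$ and $f$ is $(a',b')$-small on $\Sigma'$, where $a'<b$ and $a<b'$. Then $\Sigma\cap\Sigma'$ is negligible. If the triangle is extended, then
\[
\delta(x,y)\gtrsim r_j^{\,a+a'}
\]
for all $(x,j)\in\Sigma$ and $(y,j)\in\Sigma'$ in some tail.
\end{lem}
\begin{pf}
Write $m=dh+e$ over a field $K$ at $x$, as in \eqref{eq:small}. Take $\lambda$ over a field $K'$ at $y$, as in \eqref{eq:lambda} with exponents $(a',b')$. If $x=y$ we may assume $K=K'$. In the equation $\lambda m=(\lambda d)h+\lambda e$, the left side then tends to $1$ and the right side to $0$, uniformly as $j\to\infty$. This proves the first claim.

Suppose that the triangle is extended. In case (A), $m$ and $d$ are Lipschitz functions on a polydisc, and
\[
\lambda m(y)=\lambda\bigl(m(y)-m(x)\bigr)+\lambda\bigl(d(x)-d(y)\bigr)h+\lambda d(y)h+\lambda e .
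\]
For large $j$ this gives $1\lesssim\delta(x,y)\,r_j^{-a-a'}$.

In cases (B) and (C), lift $m$ and $d:M^{-1}\to M^0$ to $W_{\sigma_0}$. Adjust the weights so that they lie in $\theta^\Zb$ and $\|m\|,\|d\|\le1$. Modulo any power of $q$, the Rees constructions of these free modules are free and commute with base change. Choose integers $l_1,l_2\ge0$ such that $\theta^{-l_1}\ge\|h\|$ is comparable to $r_j^{-a}$, and $\theta^{-l_2}\ge\|\lambda\|$ is comparable to $r_j^{-a'}$. Put $l=l_1+l_2$. For large $j$ we have
\[
\|e\|\le\theta^{l_2+1},\qquad\|\lambda d\|\le\theta^{l_1+1},\qquad|1-\lambda m|\le\theta .
\]
Over $(K^\sharp\otimes_{W^\sharp}K'^\sharp)/q^{l+1}$ we therefore get
\[
q^l=(\lambda q^{l_2})(q^{l_1}m)=(\lambda q^{l_2})\,d\,(hq^{l_1})=0 .
\]
By Lemma \ref{lem:delta}(1), $\delta(x,y)\ge\theta^l$.
\end{pf}

\subsection{Triangles adapted to a domain}

Let $\mF$ be an asymptotic domain. An extended test triangle is \emph{adapted} to $\mF$ if, for all $a',b'>0$, its first map is $(a',b')$-small on some member of $\mF$.

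\begin{prop}\label{prop:adapted}
For $Z\in\mF$ and $a,b>0$ there is a triangle adapted to $\mF$ whose second map is $(a,b)$-small off $Z$.
\end{prop}
\begin{pf}
Apply (D3) to a shift of $Z$ and shift back. This gives $Z'\in\mF$ with $\delta(x,y)\ge r_j^{a/2}$ for $x\notin Z_j$ and $y\in Z_j'$. We first construct free complexes $C_j=[C_j^0\to C_j^1]$ over $W_{\sigma_0}$ and maps $f_j:C_j^0\to W_{\sigma_0}$, with $\|d\|,\|f_j\|\lesssim1$, such that:
\begin{enumerate}[(i)]
\item at each $x\notin Z_j$ there is $v$ with $f_jv=1$, $\|v\|\lesssim r_j^{-a/2}$ and $\|dv\|\le r_j^b$;
\item at each $y\in Z_j'$ we have $f_j=\lambda d$ with $\|\lambda\|\lesssim1$.
\end{enumerate}

In case (A), put $W_\Cb=W_{\sigma_0}\otimes_R\Cb$. Let $C_j$ be the $\ell^1$-sum of the complexes $T-z:W_\Cb\to W_\Cb^n$, where $z\in\Cb^n$ runs over the representatives of the points of $X\setminus Z_j$. Let $f_j$ be $r_j^{a/2}\,\mathrm{Tr}_{\Cb/R}$ on each summand. Property (i) is read off from the summand of $x$. For (ii), divide in each summand by the largest coordinate of $y-z$.

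In cases (B) and (C), let $E$ be the algebra of bounded families in $\prod_{y\in Z_j'}\Hc(y)$. Let $l\ge0$ be minimal with $\theta^l\le r_j^{a/2}$. We claim that for $x\notin Z_j$ and every $s$,
\begin{equation}\label{eq:claim}
q^{l+1}=0\quad\text{in}\quad(\Hc(x)^\sharp\otimes_{W^\sharp}E^\sharp)/q^s .
\end{equation}
The characteristic functions of subsets of $Z_j'$ lie in $E^\sharp$. So it suffices to check \eqref{eq:claim} with $E^\sharp$ replaced by its ring of germs $E^\sharp_{\mathfrak u}$ along an ultrafilter $\mathfrak u$ on $Z_j'$. Let $y\in Z'_j$ be the limit of $\mathfrak u$. Let $\Oc_y$ be the localization of $W_{\sigma_0}$ at the kernel of $y$, with the seminorm given by $y$. Then $\Oc_y^\sharp/q^s=\Hc(y)^\sharp/q^s$. If $|g(y)|\le\theta^{-i}$, then $|g|\le\theta^{-i-1}$ near $y$. Hence $gq^i\mapsto gq^{i+1}$ is a $W^\sharp$-linear map $\Oc_y^\sharp\to E^\sharp_{\mathfrak u}$ which sends $1$ to $q$. Since $\delta(x,y)\ge\theta^l$, we have $q^l=0$ in $P_{x,y}/q^s$. Applying the map proves \eqref{eq:claim}.

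Choose a presentation $F^{-1}\to F^0\to E^\sharp\to0$ by graded free $W^\sharp$-modules, and $u\in F^0$ of degree zero lifting $1$. By \eqref{eq:claim} we have $q^{l+1}u=dh+q^se$ over $\Hc(x)^\sharp$, with $h$ and $e$ homogeneous of degrees $l+1$ and $l+1-s$. Now set $q=1$, give each generator of degree $i$ the weight $\theta^{-i}$, and complete. We obtain a complex of contractions $\widehat F^{-1}\to\widehat F^0\to E$. At $x$ we have $\|h\|\le\theta^{-l-1}$ and $\|u-dh\|\le\theta^{s-l-1}$. Put
\[
C_j^0=W_{\sigma_0}\oplus\widehat F^{-1},\quad C_j^1=\widehat F^0,\quad d(w,h)=wu-dh,\quad f_j(w,h)=w.
\]
Then (i) holds with $v=(1,h)$ and $s$ large. Property (ii) holds with $\lambda$ induced by $\widehat F^0\to E\to\Hc(y)$.

In all cases we now confine $C_j$ to the scale $r_j$. Multiply the weights of $C_j^0$ by $r_j^{-a/2}$. Add to $C_j^1$ a summand of rank one and weight $r_j^b$, and take $(d,f_j)$ as the new differential. Let $C$ be the $\ell^1$-sum, or the $c_0$-sum, of these complexes, and put $f=\sum f_j$. By (i) and \eqref{eq:v}, the second map of the resulting triangle is $(a,b)$-small off $Z$.

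Given $a',b'$, choose $\nu$ with $2^{\nu}a/2\ge b'$ and $2^{-\nu}b\le a'$. The pairs $(y,i)$ such that $y\in Z_j'$ whenever $|j-i|<\nu$ form a member of $\mF$. At such a pair we treat the summands separately.
\begin{itemize}
\item If $j\ge i+\nu$, then $\|f_j\|\lesssim r_j^{a/2}\le r_i^{b'}$.
\item If $j\le i-\nu$, then $f_j=\lambda d$, where $\lambda$ is the projection to the new summand. Its norm is $r_j^{-b}\le r_i^{-a'}$.
\item If $|j-i|<\nu$, then (ii) applies.
\end{itemize}
So $f$ is $(a',b')$-small on this member of $\mF$.
\end{pf}

\section{A nilpotence theorem}

Call a morphism of free complexes \emph{uniformly null} on a set $Y$ of points if it has a null-homotopy of norm $\lesssim1$ over a field at each point of $Y$.

\begin{lem}\label{lem:tele}
If $\phi$ satisfies \eqref{eq:small} on $Y\times[j_0,\infty)$ and $(N-1)b>2a$, then $\phi^{\otimes N}$ is uniformly null on $Y$.
\end{lem}
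\begin{pf}
At a point of $Y$, take the homotopies $h_j$ over a common field and put $e_j=\phi-\partial h_j$. By \eqref{eq:tele}, $\phi^{\otimes N}-e_{j_0}^{\otimes N}$ has a primitive of norm $\lesssim1$. Likewise $e_j^{\otimes N}-e_{j+1}^{\otimes N}$ has one of norm $\lesssim r_j^{(N-1)b-2a}$. These primitives are summable, and $e_j\to0$.
\end{pf}

\begin{prop}\label{prop:arch}
In case (A) there is $N$, depending only on $n$, with the following property. If $\phi$ is defined over $W_\sigma$ and is uniformly null on $\mM(W_\sigma)$, then $\phi^{\otimes N}=0$ over $W_{\sigma'}$ for $\sigma'<\sigma$.
\end{prop}
\begin{pf}
We may assume that $R=\Cb$. The graded Banach spaces underlying the fibres of $\Hom(C^{\otimes N},M^{\otimes N})$ do not depend on the point, while $\phi$ and $\partial$ depend holomorphically on it. We work on an open polydisc of radius between $\sigma'$ and $\sigma$.

Take a smooth partition of unity $(\chi_\nu)$ on a grid of mesh $2^{-j}$. Choose bounded null-homotopies $h(x_\nu)$ at points $x_\nu$ of the supports, and put $h_j=\sum\chi_\nu h(x_\nu)$. Then
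\[
e_j(x):=\phi(x)-\partial_xh_j(x)=\sum_\nu\chi_\nu(x)\bigl(\phi(x)-\phi(x_\nu)-(\partial_x-\partial_{x_\nu})h(x_\nu)\bigr).
\]
So the derivatives of order $i$ of $h_j$ and $e_j$ are $\lesssim2^{ji}$ and $\lesssim2^{j(i-1)}$ respectively. Fix $l\ge2$. The primitive of $e_j^{\otimes(l+2)}-e_{j+1}^{\otimes(l+2)}$ given by \eqref{eq:tele} has $C^l$-norm $\lesssim2^{-j}$. Summing, we get $z:=\phi^{\otimes(l+2)}=\partial H$ with $H$ of class $C^l$.

Now use forms of type $(0,*)$ with values in these Banach spaces. Their total differential $D$ is the sum of $\partial$ and the Dolbeault operator $\bar\partial$. The cycle $z-DH=-\bar\partial H$ has type $(0,1)$, so its $(n+1)$-st tensor power vanishes. By \eqref{eq:tele}, $z^{\otimes(n+1)}=DG$ with $G$ of class $C^{l-1}$.

The component of $G$ of highest form degree is $\bar\partial$-closed. If that degree is positive, write this component as $\bar\partial u$ on a smaller polydisc and replace $G$ by $G-Du$. Here we use the Dolbeault--Grothendieck lemma. Its proof by Cauchy transforms applies to Banach-valued forms and loses a number of derivatives bounded in terms of $n$. If $l$ is large enough in terms of $n$, then after at most $n$ steps $G$ is a holomorphic function with $\partial G=z^{\otimes(n+1)}$. By the Cauchy estimates, $G$ is defined over $W_{\sigma'}$.
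\end{pf}

In the non-Archimedean setting, a homotopy of infinite rank need not spread to a neighbourhood of a point. We spread it on finite subcomplexes, and then use finite global dimension.

\begin{prop}\label{prop:nonarch}
Let $q$ be a non-zero-divisor in a ring $P$. Let $\Lambda=\widehat P[1/q]$, with the $q$-adic norm normalized by $|q|=\theta$. Assume one of the following.
\begin{enumerate}
\item $P=k^\circ[T_1,\dots,T_n]$, where $k$ is a field as in (B) and $q\in k$ has absolute value $\theta$.
\item $P$ is quasi-excellent of finite dimension.
\end{enumerate}
Then there is $N$ such that $\phi^{\otimes N}=0$ for every morphism $\phi:C\to M$ of free complexes over $\Lambda$ which is uniformly null on $\mM(\Lambda)$. In the first case $N$ depends only on $n$.
\end{prop}
\begin{pf}
After rescaling, all weights are $1$, and the differentials, $\phi$ and the pointwise homotopies have norm at most $1$. Fix $j$, and denote by a bar the reduction of unit balls modulo $q^j$. Thus $\bar C$ and $\bar M$ are bounded complexes of free $P/q^j$-modules.

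It suffices to find $N'$, independent of $\phi$ and $j$, such that $(q^2\bar\phi)^{\otimes N'}$ is null-homotopic. Indeed, we then have $(q^2\phi)^{\otimes N'}=\partial h_j+e_j$ with $\|h_j\|\le1$ and $\|e_j\|\le\theta^j$. Summing \eqref{eq:tele} for squares gives $\phi^{\otimes2N'}=0$.

Suppose first that we are in case (1), or that $P$ is regular of dimension $n$. Then $P$ has global dimension at most $n+2$; recall that a valuation ring of rank one has global dimension at most $2$. The spectral space $\mY=\mathrm{Spa}(P[1/q],P)$ has Krull dimension at most $n$, and so cohomological dimension at most $n$ \cite{Sc}. Put $\bar\Oc=\Oc^+/q^j$. For a bounded complex $Q$ of free $P/q^j$-modules, we claim that
\begin{equation}\label{eq:ker}
q\cdot\ker\bigl(H^0(Q)\to H^0(\mY,Q\otimes\bar\Oc)\bigr)=0 .
\end{equation}
Note that $R\Gamma(\mY,Q\otimes\bar\Oc)=Q\otimes R\Gamma(\mY,\bar\Oc)$. In case (1), the sheaf $\Oc^{\circ\circ}$ of functions of supremum norm less than $1$ has no higher cohomology. This is a theorem of Bartenwerfer and van der Put (\cite[Theorem 3.15]{vdP}, \cite[Section 1]{KST}). Multiplication by $q$ on $P/q^j$ therefore factors as
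\[
P/q^j\to R\Gamma(\mY,\bar\Oc)\xrightarrow{q}R\Gamma(\mY,\Oc^{\circ\circ}/q^j)=\Lambda^{\circ\circ}/q^j\to P/q^j .
\]
In the regular case, $R\Gamma(\mY,\bar\Oc)$ is the filtered colimit of $R\Gamma(Y',\Oc/q^j)$ over the admissible blow-ups $Y'$ of $\Spec P$. Each map $P\to R\Gamma(Y',\Oc)$ splits, because this holds for any proper surjection onto the spectrum of a regular Noetherian ring \cite[Theorem 6.1]{Bh}. This proves \eqref{eq:ker} in both cases.

The complex $\bar C$ is the filtered union of its subcomplexes $F$ spanned by finitely many basis vectors. Put $Q=\Hom(F,\bar M)$. For $y\in\mY$, the class of $\bar\phi|_F$ in $H^0(Q)$ vanishes over the valuation ring of some field at the maximal generization of $y$. By faithful flatness it vanishes over $\Hc(y)^\circ$. We have $q\Hc(y)^\circ\subset\Hc(y)^+$ and $\bar\Oc_y=\Hc(y)^+/q^j$. So the map $\xi:\bar\Oc\to Q\otimes\bar\Oc$ given by $q\bar\phi|_F$ is null-homotopic on every stalk.

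It follows that $\xi^{\otimes(n+1)}$ is a composite of $n+1$ maps which vanish on cohomology sheaves. Each of them raises the filtration of the hypercohomology spectral sequence, so $\xi^{\otimes(n+1)}$ is zero in hypercohomology. By \eqref{eq:ker}, the map $\psi=(q^2\bar\phi)^{\otimes(n+1)}$ is null-homotopic on each $F^{\otimes(n+1)}$.

Consequently the tensor product of $\psi$ with any complex vanishes on cohomology, and $\psi^{\otimes(n+3)}$ is a composite of $n+3$ maps with this property. Over a ring of global dimension at most $n+2$, such a composite is zero in the derived category \cite[Section 8]{Ch}. Thus $\psi^{\otimes(n+3)}=0$ in $D(P)$. Its source is the derived reduction modulo $q^j$ of a complex of $P$-modules, namely of the unit ball of a tensor power of $C$. By adjunction it is zero in $D(P/q^j)$, and hence null-homotopic. So $N'=(n+1)(n+3)$ works.

Finally let $P$ be quasi-excellent. Gabber's local uniformization \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO} gives an $h$-cover $\Spec P_1\to\Spec P$ with $P_1$ regular, each component of which dominates a component of $\Spec P$. In particular $q$ is not a zero-divisor in $P_1$. An $h$-cover of Noetherian schemes is descendable \cite[Proposition 11.25]{BS}: if $J$ is the fibre of $P\to P_1$, then $J^{\otimes s}\to P$ is zero for some $s$. A map which vanishes after tensoring with $P_1$ factors through $J$ tensored with its target, so its $s$-th tensor power is zero. This remains true after base change to $P/q^j$. We apply it to $(q^2\bar\phi)^{\otimes N'}$, where $N'$ is the exponent already found for $P_1$.
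\end{pf}

In cases (A) and (B) we pass from the polydisc to $X$ by a \L ojasiewicz inequality. Tuples are given the maximum norm.

\begin{lem}\label{lem:loj}
In cases (A) and (B), fix $\sigma_1<\sigma_0$. There are integers $L,c\ge1$ with the following property. Let $K$ be a complete algebraically closed extension of $R$, and let $y$ be a $K$-point of $\mM(W_{\sigma_1})$ with $|t(y)|\le1/c$. Then $X$ has a $K$-point $x$ with $|x-y|^L\le c|t(y)|$.
\end{lem}
\begin{pf}
Case (A) is the classical inequality \cite{Lo}. In case (B) we may assume that $(t)$ is a proper ideal of $S$. It contains a product of finitely many primes which contain it, so we may assume that it is prime. By Noether normalization \cite[6.1.2]{BGR} there is a map $\Lambda\to S$ from a Tate algebra such that $\Lambda\to S/(t)$ is finite and injective.

Let $\gamma_1,\dots,\gamma_L$ be the $\Lambda$-embeddings of $S/(t)$ in an absolute integral closure $\bar\Lambda$, each repeated according to the inseparable degree. The polynomial
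\[
Q(u,Y)=\prod_\nu\sum_iu_i\bigl(Y_i-\gamma_\nu(T_i)\bigr)
\]
is a norm, so it has coefficients in the normal ring $\Lambda$. The coefficients of $Q(u,T)\in S[u]$ lie in $(t)$. Extend $y|_\Lambda$ to $\bar y:\bar\Lambda\to K$. Each $x_\nu=\bar y\gamma_\nu$ is bounded, because $S/(t)$ is finite over $\Lambda$, and so it is a $K$-point of $X$. Evaluating $Q(u,T)$ at $y$ and taking Gauss norms gives $\prod_\nu|y-x_\nu|\lesssim|t(y)|$.
\end{pf}

\begin{thm}\label{thm:nil}
There is an integer $N$ such that $\phi^{\otimes N}=0$ in $D(A)$ for every extended morphism $\phi$ which is $(1,1)$-small on $X\times\Nb$.
\end{thm}
\begin{pf}
By Lemma \ref{lem:tele}, $\psi=\phi^{\otimes4}$ is uniformly null on some $X_\sigma$. We will find an extended morphism $\kappa$ with source $A$, split injective over $A$, such that a fixed tensor power of $\psi\otimes\kappa$ vanishes. The same power of $\psi$ then vanishes over $A$.

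In case (C), let $\kappa$ be the unit map into the complex
\[
S\langle\sigma^{-1}Y\rangle^n\xrightarrow{\ (Y_i-T_i)\ }S\langle\sigma^{-1}Y\rangle
\]
in degrees $-1,0$. Over $A$ it is split by $Y\mapsto T$. If $x\in X\setminus X_\sigma$, then $|T_i(x)|>\sigma_i$ for some $i$, and $Y_i-T_i(x)$ has an inverse of norm at most $1/\sigma_i$. So $\psi\otimes\kappa$ is uniformly null on all of $X$. By Remark \ref{rem:Tate}, Proposition \ref{prop:nonarch} applies to $S\langle q^{\pm1}\rangle$. Taking the coefficient of $q^0$ in the resulting homotopy gives a homotopy over $S$.

In cases (A) and (B), let $\kappa$ be the unit map into the complex $(t_i):\bigoplus_iS\to S$ in degrees $-1,0$. Its differential vanishes over $A$. We may assume that $\sigma\le\sigma_1$ and that $\psi$ is defined over $W_\sigma$. Let $\sigma'<\sigma$, let $y\in\mM(W_{\sigma'})$, and let $j$ be large.
\begin{itemize}
\item If $|t(y)|\ge r_j^L$, then $\kappa$ has a null-homotopy at $y$ of norm at most $r_j^{-L}$.
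\item Otherwise Lemma \ref{lem:loj} gives a point $x$ with $|x-y|\lesssim r_j$, which lies in $X_\sigma$. The bounded null-homotopy of $\psi$ at $x$ is a null-homotopy at $y$ up to an error $\lesssim r_j$.
\end{itemize}
By Lemma \ref{lem:tele}, $(\psi\otimes\kappa)^{\otimes(2L+2)}$ is uniformly null on $\mM(W_{\sigma'})$. In case (A) we conclude by Proposition \ref{prop:arch}. In case (B), $W_{\sigma'}$ becomes a Tate algebra over a finite extension of $R$. Null-homotopies descend along such an extension, so we conclude by Proposition \ref{prop:nonarch}. None of the exponents depends on $\phi$ or $\sigma$.
\end{pf}

From now on $N$ denotes this integer.

\begin{cor}\label{cor:compare}
Let $\tau,\tau'$ be extended triangles. If $f$ is $(1,1)$-small on a set $Z$ and $m'$ is $(1,1)$-small off $Z$, then $\tau^N\le\tau'^{*N}$.
\end{cor}
\begin{pf}
The composite $m'f$ is $(1,1)$-small everywhere, so $m'^{\otimes N}f^{\otimes N}=0$.
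\end{pf}

\section{Homotopy epimorphisms in dagger analytic geometry}

\begin{defn}
For a homotopy epimorphism $A\to B$, let $\mF(B)$ be the set of closed $Z\subset X\times\Nb$ with the following property: for some test triangle killed by $B$ and some $a,b>0$, the map $m$ is $(a,b)$-small off $Z$.
\end{defn}

Informally, $1=0$ in $B$ outside $Z$, up to the precision $r_j$. Idempotence makes the exponents irrelevant.

\begin{lem}\label{lem:exponents}
If $Z\in\mF(B)$ and $a',b'>0$, then $B$ kills an extended triangle whose second map is $(a',b')$-small off $Z$.
\end{lem}
\begin{pf}
Let $B$ kill $\tau$, with $m$ being $(a,b)$-small off $Z$. Choose $L$ with $La'>a$. By Lemma \ref{lem:formal}(2), $\tau\le\tau'^L$ for an extended $\tau'$ killed by $B$. Lemma \ref{lem:dich} gives $Z'$ such that $m'$ is $(a',b/2)$-small off $Z'$ and $f'$ is $(b/2,a')$-small on $Z'$. Since $f$ factors through $f'^{\otimes L}$, it is $(b/2,La')$-small on $Z'$. By Lemma \ref{lem:sep}, $Z'\setminus Z$ is negligible. So $m'$ is $(a',b/2)$-small off $Z$, and a sufficiently high join power of $\tau'$ has the required property.
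\end{pf}

\begin{lem}
$\mF(B)$ is an asymptotic domain.
\end{lem}
\begin{pf}
Taking joins shows that $\mF(B)$ is a filter. Condition (D1) holds because every morphism is small on a negligible set. Condition (D2) holds because a shift doubles or halves the exponents.

For (D3), let $Z\in\mF(B)$. Choose an extended triangle killed by $B$ such that $m$ is $(\frac14,1)$-small off $Z$. Lemma \ref{lem:dich} gives $Z''\in\mF(B)$ on which $f$ is $(\frac12,\frac12)$-small. By Lemma \ref{lem:sep} there is $\sigma$ such that $\delta(x,y)\gtrsim r_j^{3/4}$ for large $j$, $x\in X_\sigma\setminus Z_j$ and $y\in X_\sigma\cap Z''_j$. For $\sigma'<\sigma$, Lemma \ref{lem:delta}(2) bounds $\delta$ from below on $(X\setminus X_\sigma)\times X_{\sigma'}$. So $Z'=Z''\cap(X_{\sigma'}\times[j_1,\infty))$ satisfies (D3) for large $j_1$.
\end{pf}

We can now prove the first half of the classification.

\begin{thm}\label{thm:DomToEpi}
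Let $A$ be a dagger affinoid algebra over a ring of type (A), (B) or (C). For every asymptotic domain $\mF$ there is a homotopy epimorphism $A\to A_\mF$ with $\mF(A_\mF)=\mF$.
\end{thm}
\begin{pf}
Let $\mG$ be the set of triangles adapted to $\mF$. It is closed under joins, by Lemma \ref{lem:mult}. Proposition \ref{prop:adapted} with $(a,b)=(1/L,2)$, together with Lemma \ref{lem:mult}, shows the following.
\begin{itemize}
\item[($\dagger$)] For $Z\in\mF$ and $L\ge1$ there is $\gamma\in\mG$ such that the second map of $\gamma^L$ is $(1,1)$-small off $Z$.
\end{itemize}
Let $\mT$ be the set of test triangles $\tau$ with $\tau\le\gamma^N$ for some $\gamma\in\mG$. It is closed under joins by Lemma \ref{lem:formal}(1).

Let $\gamma\in\mG$. Its first map is $(1,1)$-small on some $Z\in\mF$. Apply ($\dagger$) to $Z$ with $L=2N$, and call the result $\gamma'$. Corollary \ref{cor:compare} and Lemma \ref{lem:formal}(1) give
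\[
\gamma^N\le(\gamma'^{\,2N})^{*N}\le\bigl((\gamma'^{*N})^N\bigr)^2 ,
\]
and $(\gamma'^{*N})^N\in\mT$. By Lemma \ref{lem:formal}(4), $\mT$ is the set of triangles killed by a homotopy epimorphism $A_\mF$.

Taking $L=N$ in ($\dagger$) gives $\mF\subset\mF(A_\mF)$. Conversely, let $\tau\in\mT$, and let $m$ be $(a,b)$-small off a closed set $Z$. As $\tau$ lies below a member of $\mG$, the map $f$ is $(b/2,2a)$-small on some $Z'\in\mF$. By Lemma \ref{lem:sep}, $Z$ contains the intersection of $Z'$ with a tail. Hence $Z\in\mF$.
\end{pf}

The second half says that there are no other homotopy epimorphisms.

\begin{thm}\label{thm:EpiToDom}
Let $A$ be a dagger affinoid algebra over a ring of type (A), (B) or (C). For homotopy epimorphisms $A\to B$ and $A\to B'$, we have $B\le B'$ if and only if $\mF(B)\subset\mF(B')$. In particular, every homotopy epimorphism out of $A$ is isomorphic to $A_\mF$ for a unique asymptotic domain $\mF$.
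\end{thm}
\begin{pf}
If $B\le B'$, then $B'$ kills every triangle killed by $B$, so $\mF(B)\subset\mF(B')$. Conversely, assume this inclusion, and let $\tau$ be an extended triangle killed by $B$. Lemma \ref{lem:dich} gives $Z\in\mF(B)$ on which $f$ is $(1,1)$-small. Since $Z\in\mF(B')$, Lemma \ref{lem:exponents} gives an extended $\tau'$, killed by $B'$, such that $m'$ is $(1,1)$-small off $Z$. By Corollary \ref{cor:compare}, $\tau^N\le\tau'^{*N}$, so $B'$ kills $\tau^N$.

By Lemma \ref{lem:formal}(2), every triangle killed by $B$ lies below such a $\tau^N$. Lemma \ref{lem:formal}(3) now gives $B\le B'$. For the last assertion, compare $B$ with $A_{\mF(B)}$.
\end{pf}

In particular the lattice of asymptotic domains does not depend on the presentation of $A$. We next determine the covers and the pullbacks of the topology.

\begin{cor}\label{cor:cover}
For finitely many homotopy epimorphisms $B_i$, the functors $B_i\otimes-$ are jointly conservative on $D(A)$ if and only if every member of $\bigcap_i\mF(B_i)$ contains a tail.
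\end{cor}
\begin{pf}
Let $I_i$ be the fibre of $A\to B_i$. The family is conservative exactly when $\bigotimes I_i=0$. The cofibre of $\bigotimes I_i\to A$ is the infimum of the $B_i$, so the condition says that this infimum is $A$. A finite intersection of asymptotic domains is an asymptotic domain, as one sees by taking unions in (D3). The least asymptotic domain is the one generated by the tails.
\end{pf}

A morphism $A\to A'$ of dagger affinoid algebras induces a map $u:X'\times\Nb\to X\times\Nb$, after shrinking $X'$.

\begin{cor}\label{cor:pull}
The asymptotic domain of $A'\to A_\mF\otimes_AA'$ is generated by the tails and the sets $u^{-1}(Z)$ with $Z\in\mF$. Hence $A\to A'$ factors through $A_\mF$ if and only if every such $u^{-1}(Z)$ contains a tail.
\end{cor}
\begin{pf}
Smallness is preserved by base change, so the sets $u^{-1}(Z)$ belong to this domain. Conversely, let $Z'$ belong to it. By compactness there is a triangle killed by $A_\mF$ such that the base change of $m$ is $(a,b)$-small off $Z'$, for some $a,b$. Lemma \ref{lem:dich} gives $Z\in\mF$ on which $f$ is $(b/2,2a)$-small. By Lemma \ref{lem:sep}, $u^{-1}(Z)\setminus Z'$ is negligible. Finally, $A\to A'$ factors through $A_\mF$ exactly when $A_\mF\otimes_AA'=A'$.
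\end{pf}

\begin{rem}
Asymptotic domains are stable under finite intersections and arbitrary joins in the lattice of all filters of closed sets. Every filter is an intersection of prime filters. So the frame of homotopy epimorphisms of $A$ is spatial. This fails for tensor triangulated categories in general \cite{BH}.
\end{rem}

\section{Examples and other base rings}\label{sec:ex}

We first locate the localizations of \cite{BB} inside the classification.

\begin{prop}\label{prop:classical}
In cases (A) and (B), if $V$ is a dagger affinoid subdomain of $\mM(A)$, then $\mF(A_V)=\mF_V$. The algebra $A_\mF$ is dagger affinoid if and only if $\mF$ is of this form.
\end{prop}
\begin{pf}
Put $A'=A_V$. The images of the $X'_\sigma$ in $X$ shrink to $V$. They are neighbourhoods of $V$ when $V$ is rational, by the formula for a rational localization. In general $V$ is a finite union of rational domains \cite[Section 4]{BB}, so they are neighbourhoods of $V$ in this case too. Corollary \ref{cor:pull} now says that $A_\mF\le A_V$ if and only if $\mF\subset\mF_V$. Both claims follow, since by \cite[Section 5]{BB} the $A_V$ are exactly the homotopy epimorphisms with dagger affinoid target.
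\end{pf}

There are many other homotopy epimorphisms, already when $X$ is a point.

\begin{cor}\label{cor:point}
Let $k$ be $\Rb$, $\Cb$ or a complete non-Archimedean field. The homotopy epimorphisms out of $k$ correspond bijectively to the closed shift-invariant subsets of $\beta\Nb\setminus\Nb$. There are $2^{2^{\aleph_0}}$ of them. Moreover $k$ has a conservative family of two homotopy epimorphisms, neither of which maps to a complete valued extension of $k$.
\end{cor}
\begin{pf}
Take $n=0$. Then (D3) holds with $Z'=Z$, so the asymptotic domains are the shift-invariant filters on $\Nb$ which contain the cofinite sets. Stone duality gives the first claim.

The set of squares meets each of its non-trivial translates in a finite set. Given a free ultrafilter on it, take the domain generated by the complements of those sets of squares which are not in the ultrafilter. This domain determines the ultrafilter, which gives the cardinality.

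Consider finally the domains generated by the complement of the even squares and by the complement of the odd squares. Their intersection is the cofinite filter, so they form a conservative family by Corollary \ref{cor:cover}. If $B$ maps to a valued extension $K$, then $f$ vanishes over $K$ for every triangle killed by $B$. By Lemma \ref{lem:sep}, $\mF(B)$ is then the cofinite filter.
\end{pf}

\begin{rem}
One of these algebras can be checked by hand. It resembles Colombeau's generalized numbers. For non-trivially valued $k$, give the natural Ind-Banach structures to
\[
E=\bigcup_{c>0}\bigl\{(a_i):|a_i|=O(e^{c(2i)!})\bigr\},\qquad
F=\bigcup_{c>0}\bigl\{(a_i):|a_i|=O(e^{-c(2i+1)!})\bigr\},
\]
and let $B$ be the cone of $F\to E$. Both terms are filtered colimits of free modules, and their tensor products are spaces of double sequences. Off the diagonal, the weight of the smaller index is absorbed by that of the larger one, so this part of $B\otimes B$ is acyclic. On the diagonal we get $[F\to F\oplus F\to E]\cong B$.
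\end{rem}

\begin{rem}
Some finiteness hypothesis on the base is needed. Let $R=\mathbb F_2[u^{1/2^\infty}]/(u)$ with the trivial norm. Let $I\to R$ be the base change of the flat idempotent ideal $(u^{1/2^\infty})$ of $\mathbb F_2[u^{1/2^\infty}]$. Its cofibre $B$ is a homotopy epimorphism with $H^0(B)=\mathbb F_2$, so $B\ne R$. The map $I\to R$ is the colimit of the maps $u^{1/2^i}:R\to R$, which vanish at the only point of $\mM(R)$. Hence $\mF(B)=\mF(R)$, and Theorem \ref{thm:EpiToDom} fails.

We do not know whether a similar classification holds over $\Zb$ with its Archimedean norm, the base considered in \cite[Section 6]{BB}. There the fibres of free modules at non-Archimedean points are $\ell^1$-spaces, and the Hahn--Banach argument of Lemma \ref{lem:dich} does not apply to them.
\end{rem}

\end{document}
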